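\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\LL{{\mathcal L}}\def\DD{{\mathcal D}}
\def\eps{\varepsilon}\def\pf{\noindent{\bf Proof.} }\def\qed{{\hfill$\Box$\bigskip}}

\title{\Large\bf Heat kernels of non-symmetric jump processes: beyond scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be any radially non-increasing L\'evy density on $\R^d$ with infinite mass, and let $J$ be symmetric and comparable to $\nu$. We study
$$\LL^\kappa f(x)={\rm p.v.}\int_{\R^d}(f(x+z)-f(x))\kappa(x,z)J(z)\,dz,$$
where $\kappa$ lies between two positive constants, is even in $z$ and is Dini continuous in $x$. We construct the heat kernel of $\LL^\kappa$ and estimate its fractional derivative. We show that, up to constant factors in its value and in its time and space arguments, it is bounded above and below by the transition density of the isotropic L\'evy process with L\'evy density $\nu$. No scaling, doubling or moment condition is imposed on $\nu$. The Dini condition cannot be weakened, even for stable kernels.
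\end{abstract}

\section{Introduction}

Let $d\ge1$ and let $\kappa$ be a Borel function on $\R^d\times\R^d$ with
\begin{equation}\label{kappa}
0<\kappa_0\le\kappa(x,z)=\kappa(x,-z)\le\kappa_1,\qquad |\kappa(x,z)-\kappa(y,z)|\le\omega(|x-y|).
\end{equation}
Here $\omega$ is bounded, non-decreasing and concave, and $\omega(0)=\omega(0+)=0$. Concavity costs nothing, because a modulus of continuity on $\R^d$ is comparable to its least concave majorant. For a symmetric L\'evy density $J$, put
$$\LL^{\kappa,\eps}f(x):=\int_{|z|>\eps}(f(x+z)-f(x))\kappa(x,z)J(z)\,dz,\qquad \LL^\kappa f:=\lim_{\eps\downarrow0}\LL^{\kappa,\eps}f.$$

Chen and Zhang \cite{CZ1} constructed and estimated the heat kernel of $\LL^\kappa$ for $J(z)=|z|^{-d-\alpha}$ and H\"older continuous $\kappa$. Kim, Song and Vondra\v cek \cite[Theorem 1.1]{KSV} allowed $J$ to be comparable to the L\'evy density of a subordinate Brownian motion. They assumed a weak lower scaling condition and two conditions on the large jumps, \cite[(1.4), (1.5), (1.9)]{KSV}. Grzywny and Szczypkowski \cite{GS} removed the last two conditions and covered all radially non-increasing densities with lower scaling. Their upper and lower bounds are shown to match under an additional upper scaling condition of index less than $2$. Exponential tails are treated in \cite{KL}, and drifts and kernels that are not even in $z$ in \cite{MS}. These papers all assume H\"older continuity.

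The weakest continuity assumption we know of for this problem is that of Chen and Zhang \cite{CZ2}. There $\omega=\ell^2$, where $\ell$ is a slowly or regularly varying Dini function, and $J$ satisfies upper and lower scaling conditions. For slowly varying $\ell$, their fractional derivative estimate contains an extra factor which is unbounded as $t\downarrow0$. Every one of the works above relies on lower scaling, which makes the frozen heat kernels bounded and smooth.

We remove the scaling conditions altogether, and we find the exact condition on $\omega$. Our assumptions are as follows. There are a non-increasing $\nu:(0,\infty)\to[0,\infty)$ and $\gamma_0\ge1$ such that, with $\nu(z):=\nu(|z|)$,
\begin{equation}\label{J}
\int\nu(z)\,dz=\infty,\quad \int(1\wedge|z|^2)\nu(z)\,dz<\infty,\quad \gamma_0^{-1}\nu(z)\le J(z)=J(-z)\le\gamma_0\nu(z),
\end{equation}
and
\begin{equation}\label{dini}
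\int_0^1\frac{\omega(r)}r\,dr<\infty.
\end{equation}
Let $p^\nu(t,x)$ be the transition density of the isotropic pure jump L\'evy process with L\'evy density $\nu$. It exists by \cite[Theorem 27.7]{Sat}, but it may be unbounded near $x=0$. We therefore work on $\DD:=\{(t,x,y):t>0,\ x\ne y\}$. Write $\delta_zf(x):=f(x+z)+f(x-z)-2f(x)$.

\begin{thm}\label{main}
Assume \eqref{kappa}--\eqref{dini}. There is a unique continuous function $p^\kappa$ on $\DD$ which solves
\begin{equation}\label{heat}
\partial_tp^\kappa(t,x,y)=\LL^\kappa p^\kappa(t,\cdot,y)(x)
\end{equation}
and has the following properties. For each $T>0$ there are $c_1,c_2,c_3>0$ such that (i) and (ii) hold for $t\le T$.

\noindent(i) (Upper bound) $\ 0\le p^\kappa(t,x,y)\le c_1\,p^\nu\big(c_2t,c_3(x-y)\big)$.

\noindent(ii) (Fractional derivative estimate) The right side of \eqref{heat} is continuous on $\DD$, and
$$\int_{\R^d}|\delta_zp^\kappa(t,\cdot,y)(x)|\,\nu(z)\,dz\le \frac{c_1}t\,p^\nu\big(c_2t,c_3(x-y)\big).$$

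\noindent(iii) (Continuity) If $f$ is bounded and uniformly continuous, then $P^\kappa_tf(x):=\int p^\kappa(t,x,y)f(y)\,dy$ tends to $f(x)$ uniformly as $t\downarrow0$.

The constants depend only on $d,\gamma_0,\kappa_0,\kappa_1,\omega$ and an upper bound for $T\int(1\wedge|z|^2)\nu(z)dz$. If $p^\nu(t,\cdot)$ is bounded for every $t>0$, then the continuity, \eqref{heat}, (i) and (ii) extend to $x=y$.
\end{thm}

The bound in (ii) also controls $\LL^{\kappa,\eps}p^\kappa$, uniformly in $\eps$. Uniqueness holds in a larger class; see Proposition \ref{uniq}.

\begin{thm}\label{further}
Assume \eqref{kappa}--\eqref{dini}.

\noindent(1) The kernel $p^\kappa$ is conservative and satisfies the Chapman--Kolmogorov equation. The semigroup $(P_t^\kappa)$ is Feller and strong Feller.

\noindent(2) For $f\in C_b^2(\R^d)$,
\begin{equation}\label{gen}
P^\kappa_tf-f=\int_0^tP^\kappa_s\LL^\kappa f\,ds,
\end{equation}
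and $t^{-1}(P_t^\kappa f-f)\to\LL^\kappa f$ uniformly as $t\downarrow0$.

\noindent(3) The semigroup is analytic on $C_0(\R^d)$ and on $L^p(\R^d)$, $1\le p<\infty$.
\end{thm}

The matching lower bound needs no further assumption.

\begin{thm}\label{lower}
Assume \eqref{kappa}--\eqref{dini}. For each $T>0$ there are $c_4,c_5,c_6>0$, with the same dependence as in Theorem \ref{main}, such that
$$p^\kappa(t,x,y)\ge c_4\,p^\nu\big(c_5t,c_6(x-y)\big),\qquad (t,x,y)\in\DD,\ t\le T.$$
\end{thm}

\begin{thm}\label{sharp}
Let $0<\alpha<2\wedge d$ and $J(z)=\nu(z)=|z|^{-d-\alpha}$. For every $\omega$ as above which violates \eqref{dini}, there is a $\kappa$ satisfying \eqref{kappa} for which no Borel kernel satisfies, for $t\le1$, both \eqref{gen} and the bounds of Theorems \ref{main}(i) and \ref{lower}.
\end{thm}

Theorem \ref{main} contains \cite[Theorem 1.1]{KSV}. Indeed, under the assumptions made there, $p^\nu(t,x)$ is at most a multiple of their bound $t\rho(t,x)$ \cite[Proposition 3.2]{KSV}, and $\rho$ changes by a bounded factor when $t$ and $x$ are multiplied by constants. The following cases go beyond the works cited above.

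\begin{description}
\item{(1)} \emph{Order zero.} Let $\nu$ correspond to the exponent $\log(1+|\xi|^2)$. Subordination by the gamma process gives $p^\nu(t,x)\asymp t|x|^{2t-d}$ for $t\le d/4$ and bounded $x$. Hence, for small $t$ and $|x-y|\le1$,
$$c\,t|x-y|^{2c_5t-d}\le p^\kappa(t,x,y)\le C\,t|x-y|^{2c_2t-d}.$$
So $p^\kappa$ is unbounded. Constant coefficients show that the factors multiplying $t$ cannot be avoided.
\item{(2)} \emph{Order two, light tails, lacunary kernels.} The two-sided estimate holds if $\nu(r)=r^{-d-2}(\log r)^{-2}$ near $0$, if $\nu$ has compact support, or if $\nu$ is a step function with arbitrarily sparse steps. Known estimates of $p^\nu$, such as those in \cite{BKKL}, thus transfer to $p^\kappa$.
\item{(3)} \emph{Rough coefficients.} For stable $J$ and $\omega(r)=|\log r|^{-\gamma}$ near $0$, the result of \cite{CZ2} needs $\gamma>2$. Ours holds for $\gamma>1$, with no extra factor in (ii). For $\alpha<d$, it fails when $\gamma\le1$.
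\end{description}

We do not consider gradient estimates, or coefficients that depend on time or are not even in $z$. Because of the dilations in $x$, our bounds do not identify the constant in an exponential rate of decay.

We use Levi's method, as do \cite{CZ1,KSV,GS}, but the proofs are organized differently. We write $\nu$ as a mixture of uniform densities on balls and condition on the radii of the balls used by the jumps. The process then becomes a chain of mean zero steps, with a natural scale given by the root of the sum of the squared radii. This random scale takes the place of a scaling function. Section 2 develops the resulting calculus, Section 3 treats frozen coefficients, Section 4 constructs $p^\kappa$, and Section 5 completes the proofs. The form of the two-sided estimate is Aronson's \cite{A}, and the last step of the lower bound adapts the classical chain argument (see \cite{FS}). The example in Theorem \ref{sharp} is in the spirit of Gilbarg and Serrin \cite{GiS}. For second order operators under Dini type conditions, see \cite{DEK}.

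Throughout, $T$ is fixed. The constants $c,C,A>0$ may change from line to line, and they have the dependence stated in Theorem \ref{main}. We identify a measure with its density, and $\|F\|$ is the total mass of a measure $F$. Inequalities between densities hold almost everywhere. We write $\omega F$ for the measure $\omega(|x|)F(dx)$, and $B_r$ for the open ball of radius $r$ about $0$.

\section{Preliminaries}

Multiplying $\nu$ by a constant only rescales time in $p^\nu$. We replace $\nu$ by $2\gamma_0\kappa_1\nu$ and $\omega$ by a constant multiple. We can then write $\kappa(x,z)J(z)=b(x,z)\nu(z)$, where, with $\theta:=\kappa_0/(8\gamma_0^2\kappa_1)$,
$$4\theta\le b(x,z)=b(x,-z)\le\tfrac12,\qquad|b(x,z)-b(y,z)|\le\omega(|x-y|).$$
Let $U_r$ be the uniform probability density on $B_r$. Then $\nu=\int U_r\,\mu(dr)$ with $\mu(dr)=-|B_r|\,d\nu(r)$. The measure $\mu$ is infinite, and $h:=\int(1\wedge r^2)\mu(dr)\asymp\int(1\wedge|z|^2)\nu(z)dz$. Define Markov operators
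$$K_rf(x):=f(x)+\tfrac12\int\delta_zf(x)\,b(x,z)U_r(z)\,dz.$$
Then $\LL^\kappa f=\int(K_r-I)f\,\mu(dr)$ for $f\in C_b^2$.

Call a finite measure \emph{unimodal} if it is a multiple of the point mass $\delta_0$ plus a radially non-increasing density. This class is closed under mixtures, convolution and weak limits. Its members satisfy
\begin{equation}\label{uni}
F(x)\le \|F\|/|B_{|x|}|,\qquad x\ne0.
\end{equation}

A \emph{word} is a finite list $w=(r_1,\dots,r_n)$ of positive numbers. We write $v+w$ for concatenation and $Aw:=(Ar_1,\dots,Ar_n)$. Set
$$\sigma_w^2:=\sum r_i^2,\qquad N_w:=\sum(r_i^2\wedge1),\qquad\Psi_w(\lambda):=\sum(\lambda^2r_i^2\wedge\lambda r_i),$$
and $U_w:=U_{r_1}*\dots*U_{r_n}$, with $U_\emptyset:=\delta_0$. The function $s\mapsto s\wedge\sqrt s$ is subadditive. From this and the definition, for $w\neq\emptyset$, $\lambda\ge0$ and $A\ge1$,
\begin{equation}\label{Psi}
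\lambda\sigma_w\le1+\Psi_w(\lambda),\quad\Psi_w(\lambda+\sigma_w^{-1})\le4\Psi_w(\lambda)+4,\quad\Psi_w(A\lambda)\ge A\Psi_w(\lambda).
\end{equation}
Unimodality and Chebyshev's inequality give $U_w(0)\ge c\sigma_w^{-d}$. Unimodality also gives
\begin{equation}\label{split}
U_{Aw}\le(A'/A)^dU_{A'w}\quad(A\le A'),\qquad U_{w_1+\dots+w_N}\le N^d\sum_{k=1}^NU_{Nw_k}.
\end{equation}
For the second inequality, note that if $N$ vectors add up to $x$, one of them has length at least $|x|/N$. By the first inequality, the dilation constant $A$ in an upper bound may always be increased.

For $w\ne\emptyset$ define
$$H_{w,A}(x):=\sigma_w^{-d}\inf_{\lambda\ge0}\exp\big(-\lambda|x|+A\Psi_w(\lambda)\big).$$
We need the inequality of Bobkov and Chistyakov \cite[Theorem 1]{BC}: probability densities $F_i$ on $\R^d$ satisfy
\begin{equation}\label{BC}
\|F_1*\dots*F_n\|_\infty^{-2/d}\ge e^{-1}\sum_i\|F_i\|_\infty^{-2/d}.
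\end{equation}

\begin{lemma}\label{H}
Let $w=(r_1,\dots,r_n)\ne\emptyset$ and $A\ge1$. The constants below depend only on $d$, $A$ and $M$.

\noindent(a) If $F_i\le MU_{r_i}$ are symmetric probability densities, then $F_1*\dots*F_n\le CH_{w,2}$.

\noindent(b) $H_{w,A}\le CU_{A'w}$ for some $A'$.

\noindent(c) $\omega U_{Aw}\le C\omega(\sigma_w)U_{A'w}$ for some $A'$.
\end{lemma}
\pf Write $\sigma=\sigma_w$.

(a) For $\xi\in\R^d$ let $M_i:=\int e^{\xi\cdot z}F_i(z)dz$. By symmetry $1\le M_i\le\cosh(|\xi|r_i)$, so $\prod M_i\le e^{\Psi_w(|\xi|)}$. The probability density $e^{\xi\cdot z}F_i/M_i$ is at most $Me^{|\xi|\sigma}/|B_{r_i}|$. By \eqref{BC} and \eqref{Psi},
$$e^{\xi\cdot x}F_1*\dots*F_n(x)\le C\sigma^{-d}e^{|\xi|\sigma+\Psi_w(|\xi|)}\le C\sigma^{-d}e^{2\Psi_w(|\xi|)}.$$
Now optimize over $\xi$.

(b) Convolution preserves log-concavity. So $U_w=U_w(0)e^{-V}$, where $V\ge0$ is radial, convex and lower semicontinuous, and $V(0)=0$. Let $V^*$ be its Legendre transform. We have $\xi\cdot x-V(x)/2\le V^*(2\xi)/2$ and $V(x)/2\ge V(x/2)$. Hence
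$$\int e^{\xi\cdot x}U_w(x)dx\le e^{V^*(2\xi)/2}\int U_w(x/2)dx=2^de^{V^*(2\xi)/2}.$$
The left side is at least $e^{c\Psi_w(|\xi|)}$, because $\log\int e^{\xi\cdot z}U_1(z)dz\asymp|\xi|^2\wedge|\xi|$. Thus $V^*(\xi)\ge c'\Psi_w(|\xi|)-C$ with $c'\in(0,1]$. Since $V=V^{**}$, this gives $U_w\ge cH_{w,c'}$. By \eqref{Psi} we may take $A'=A/c'$.

(c) Concavity gives $\omega(|x|)\le\omega(\sigma)e^{|x|/\sigma}$. Replacing $\lambda$ by $\lambda+\sigma^{-1}$ shows that $e^{|x|/\sigma}H_{w,2}\le CH_{w,8}$. With (a) and (b) this proves the case $A=1$. Apply that case to the word $Aw$. \qed

Fix a radially non-increasing probability density $\beta\in C_c^\infty(B_1)$ with $\beta\le2U_1$. Put $\beta_r:=r^{-d}\beta(\cdot/r)$, $\beta_w:=\beta_{r_1}*\dots*\beta_{r_n}$ and $\beta_\emptyset:=\delta_0$.

\begin{lemma}\label{beta}
For $w\ne\emptyset$ and $k=0,1,2$, we have $|\nabla^k\beta_w|\le C\sigma_w^{-k}H_{w,A}$.
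\end{lemma}
\pf We claim that for all $\xi,\zeta\in\R^d$,
$$\Big|\int e^{(\xi+i\zeta)\cdot z}\beta(z)dz\Big|\le e^{A(|\xi|^2\wedge|\xi|)}(1+c|\zeta|^2)^{-d-2}.$$
For $|\xi|\ge1$ this follows by integrating by parts. For $|\xi|\le1$, the normalized densities proportional to $e^{\xi\cdot z}\beta$ are uniformly smooth and uniformly positive on a fixed ball. The moduli of their characteristic functions are therefore bounded both by $1-c(|\zeta|^2\wedge1)$ and by $C|\zeta|^{-2d-5}$. The normalizing constant is at most $e^{|\xi|^2}$, so the claim follows.

Since $\prod(1+cr_i^2|\zeta|^2)\ge1+c\sigma_w^2|\zeta|^2$, Fourier inversion gives
$$e^{\xi\cdot x}|\nabla^k\beta_w(x)|\le Ce^{A\Psi_w(|\xi|)}\int\frac{(|\xi|+|\zeta|)^k\,d\zeta}{(1+c\sigma_w^2|\zeta|^2)^{d+2}}\le\frac{C(1+\sigma_w|\xi|)^k}{\sigma_w^{d+k}}e^{A\Psi_w(|\xi|)}.$$
Use \eqref{Psi} and optimize over $\xi$. \qed

\begin{lemma}\label{cont}
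Let $x_n\to x$ and $y_n\to y\ne x$. Suppose that $F_n\to F$ and $F_n'\to F'$ in $L^1$, with $|F_n(z)|\le C|z-x_n|^{-d}$ and $|F_n'(z)|\le C|z-y_n|^{-d}$. Then $\int F_nF_n'\to\int FF'$.
\end{lemma}
\pf Cut $\R^d$ along the hyperplane bisecting $[x,y]$. On each half-space, one factor converges in $L^1$, while the other is eventually uniformly bounded and converges in measure. \qed

\subsection{Convolution inequalities}

From here to the end of Subsection 4.1, $m:=\mu_\eps:={\bf 1}_{(\eps,\infty)}\mu$ for some $\eps>0$. This is a finite measure. \emph{No constant will depend on $\eps$.} Let $w(t)$ be the word formed by the points of a Poisson process with intensity $tm$, and put
$$G^A_t:=\E\,U_{Aw(\theta t/2)}.$$
This is a convolution semigroup of unimodal probability measures. As $\eps\downarrow0$ it converges weakly to $A^{-d}p^\nu(\theta t/2,\cdot/A)$. In particular $p^\nu(t,\cdot)$ is unimodal, and by Lemma \ref{cont} it is continuous off the origin.

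We use the Mecke equation and its multivariate form \cite[Theorems 4.1 and 4.4]{LP}. For $w=w(t)$ and any symmetric non-negative function $F$ of words, it yields
\begin{equation}\label{mecke}
t\int\E\Big[\frac{r^2}{r^2+\sigma_w^2}F(w+r)\Big]m(dr)=\E[F(w);\,w\ne\emptyset].
\end{equation}
For numbers $\ell_i\in(0,1]$, let $w^\ell$ be the random subword which keeps each $r_i$ independently with probability $\ell_i$.

\begin{lemma}\label{thin}
If $\ell_i'\le\ell_i\le N\ell_i'$ for all $i$, then $\E U_{w^\ell}\le C\,\E U_{Aw^{\ell'}}$, where $C$ and $A$ depend only on $d$ and the integer $N$. Consequently, if $w,w'$ are Poisson words with finite intensities $m_1,m_2$ and $m_2\le m_1\le Nm_2$, then $\E U_w\le C\,\E U_{Aw'}$.
\end{lemma}
\pf Take independent uniform variables $\xi_i\in[0,1]$, and let $v=w^\ell$ consist of the letters with $\xi_i\le\ell_i$. Cover $[0,\ell_i]$ by $N$ subintervals $I_{i,k}$ of length $\ell_i'$, and let $v_k$ consist of the letters with $\xi_i\in I_{i,k}$. Each $v_k$ has the law of $w^{\ell'}$. The word $v'=v_1+\dots+v_N$ contains each letter of $v$ between $1$ and $N$ times, and no other letter. So $\Psi_v\le\Psi_{v'}$ and $\sigma_{v'}^2\le N\sigma_v^2$. If $v\neq\emptyset$, Lemma \ref{H} and \eqref{split} give
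$$U_v\le CH_{v,2}\le CH_{v',2}\le CU_{A'v'}\le C\sum_kU_{NA'v_k}.$$
The resulting inequality is trivial if $v=\emptyset$. Take expectations. The Poisson case follows by thinning $w$ with probability $dm_2/dm_1$. \qed

The next lemma sums the Levi series.

\begin{lemma}\label{series}
Let $A,B\ge1$. Let $f\ge0$ and $V\ge0$ be bounded Borel functions on $\R^d$ and $(0,T]\times\R^d$, respectively, such that
$$V(t)\le BG^A_t*f+B\int_0^ts^{-1}(\omega G^A_s)*V(t-s)\,ds,\qquad t\le T.$$
Then $V(t)\le CG_t^{A'}*f$ for $t\le T$, where $C$ and $A'$ may depend also on $A$ and $B$.
\end{lemma}
\pf By Lemma \ref{H}(c), after increasing $A$ and $B$ we may replace $Bs^{-1}\omega G_s^A$ by $k_s:=Bs^{-1}\E[\omega(\sigma_w)U_{Aw}]$, where $w=w(\theta s/2)$. By \eqref{mecke},
$$k_s=B\,\frac\theta2\int\E\Big[\frac{r^2\,\omega(\sigma_{w+r})}{\sigma_{w+r}^2}U_{A(w+r)}\Big]m(dr).$$
Take a Poisson process on $(0,t)\times(0,\infty)$ with intensity $\frac\theta2ds\,m(dr)$, and list its radii in time order as $w=(r_1,\dots,r_n)$. For $1\le i<l\le n+1$ put
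$$\sigma_{i,l}^2:=r_i^2+\dots+r_{l-1}^2,\qquad e(i,l):=Br_i^2\omega(\sigma_{i,l})/\sigma_{i,l}^2.$$
The multivariate Mecke equation identifies the $j$-fold iterate:
$$\int_{s_1+\dots+s_j<t}G^A_{t-s_1-\dots-s_j}*k_{s_1}*\dots*k_{s_j}\,ds=\E\Big[U_{Aw}\sum_{i_1<\dots<i_j<i_{j+1}=n+1}\ \prod_{a=1}^je(i_a,i_{a+1})\Big].$$
The sum over $j\ge0$ is $\E[U_{Aw}Z_{n+1}]$, where $Z_l=1+\sum_{i<l}Z_i\,e(i,l)$.

Put $N_l:=\sum_{i<l}(r_i^2\wedge1)$. We claim that $Z_l\le2e^{\Lambda N_l}$ for a large constant $\Lambda$. By induction it suffices to show that
\begin{equation}\label{half}
\sum_{i<l}e(i,l)e^{-\Lambda(N_l-N_i)}\le\tfrac12.
\end{equation}
Let $\tau\in(0,1]$. As $\omega(\sqrt s)/s$ is non-increasing, the terms with $\sigma_{i,l}\le\tau$ add up to at most $B\int_0^{\tau^2}\omega(\sqrt s)s^{-1}ds$. By \eqref{dini}, this is at most $1/4$ for small $\tau$. The other terms satisfy $e(i,l)\le B\|\omega\|_\infty\tau^{-2}(N_{i+1}-N_i)$, so they add up to at most $B\|\omega\|_\infty\tau^{-2}\Lambda^{-1}$. This proves \eqref{half}.

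The sum of the iterates is thus at most
$$2\E[e^{\Lambda N_w}U_{Aw}]=2\exp\Big(\frac{\theta t}2\int(e^{\Lambda(r^2\wedge1)}-1)m(dr)\Big)\E U_{Aw'},$$
where $w'$ is Poisson with intensity $\frac{\theta t}2e^{\Lambda(r^2\wedge1)}m(dr)$. By Lemma \ref{thin} this is at most $CG_t^{A'}$. Finally, iterate the hypothesis $j$ times. The remainder is at most $\sup V$ times the mass of the $j$-th iterate, and hence tends to $0$. \qed

\section{Analysis of the frozen kernels}

For $y\in\R^d$, let $K_r^y$ be $K_r$ with $b(x,z)$ replaced by $b(y,z)$. It is convolution with a symmetric probability measure $\pi^y_r$. Put $\pi_w^y:=\pi^y_{r_1}*\dots*\pi^y_{r_n}$.

Given $w$, assign each letter independently to a subword $g$ with probability $\theta$, to a subword $g'$ with probability $\theta$, and otherwise to neither. Taking expectations over this assignment, define the unimodal measures
$$\Gamma_{r,w}:=\E\Big[\frac{r^2}{r^2+\sigma_g^2}\big(U_{A(g+g'+r)}+U_{A(g+g')}\big)\Big],\qquad k_{r,w}:=\omega(\sigma_{w+r})\Gamma_{r,w}.$$

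\begin{lemma}\label{frozen}
If $A$ is large enough, the following hold for all $y$, $r$ and $w$.

\noindent(a) $\pi_w^y\le C\,\E U_{A(g+g')}$.

\noindent(b) $\int|\delta_z\pi_w^y|\,U_r(z)dz\le C\Gamma_{r,w}$ and $\int\omega|\delta_z\pi_w^y|\,U_r(z)dz\le Ck_{r,w}$.

\noindent(c) For $w\ne\emptyset$, $\pi_w^y\ge c_0U_{c_1\sigma_w}$, where $c_0>0$ and $c_1\in(0,1/8]$ are constants.
\end{lemma}
\pf Let $a:=\int b(y,z)U_r(z)dz\in[4\theta,1/2]$. Then
$$\pi_r^y=\theta\beta_r+(1-\theta)\pi_r',\qquad\pi_r':=\ell\rho_r+(1-\ell)\delta_0,\qquad\ell:=\frac{a-\theta}{1-\theta}\in\Big[\frac\theta{1-\theta},\frac12\Big],$$
where $\rho_r:=(b(y,\cdot)U_r-\theta\beta_r)/(a-\theta)$ is a symmetric probability density bounded by $U_r/\theta$. With the obvious notation,
\begin{equation}\label{dec}
\pi_w^y=\E[\beta_g*\pi'_{w\setminus g}].
\end{equation}
Conditionally on $g$, the word $g'$ is a thinning of $w\setminus g$ with probability $\theta/(1-\theta)$. So Lemma \ref{H}(a),(b) and Lemma \ref{thin} give
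\begin{equation}\label{rough}
\pi'_{w\setminus g}\le C\,\E[U_{Ag'}\mid g].
\end{equation}
Since also $\beta_g\le CU_{Ag}$, (a) follows.

(b) We show that
$$\int|\delta_z\beta_g|U_r(z)dz\le\frac{Cr^2}{r^2+\sigma_g^2}(U_{A(g+r)}+U_{Ag}).$$
If $r\ge\sigma_g$, the left side is at most $2\beta_g*U_r+2\beta_g$, and Lemma \ref{H} applies. If $r<\sigma_g$, then \eqref{Psi} gives $H_{g,A}(x')\le eH_{g,A+1}(x)$ for $|x-x'|\le r$. By Lemma \ref{beta} the left side is then at most $Cr^2\sigma_g^{-2}H_{g,A+1}$, and Lemma \ref{H}(b) applies. Together with \eqref{dec} and \eqref{rough}, this proves the first inequality of (b). The second follows from Lemma \ref{H}(c) after increasing $A$.

(c) Write $\sigma=\sigma_w$. Since $\sigma_g\le\sigma$ and $\E\sigma_g^2=\theta\sigma^2$, the event $\{\sigma_g^2\ge\theta\sigma^2/2\}$ has probability at least $\theta/2$. On this event $\beta_g(0)\ge c\sigma^{-d}$, and $|\nabla\beta_g|\le C\sigma^{-d-1}$ by Lemma \ref{beta}. So $\beta_g\ge c\sigma^{-d}$ on $B_{2c_1\sigma}$ if $c_1$ is small.

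By \eqref{dec}, it remains to show that $\pi':=\pi'_{w\setminus g}$ gives mass at least $c$ to $B_{c_1\sigma}$. As $\ell\le1/2$, the Fourier transform $\widehat{\pi'}(\zeta)$ is non-negative, and it is at least $1-\sigma^2|\zeta|^2/2$. The function $\chi:=U_{c_1\sigma/2}*{\bf 1}_{B_{c_1\sigma/2}}$ satisfies $\chi\le{\bf 1}_{B_{c_1\sigma}}$ and $\widehat\chi\ge0$, and $\widehat\chi\ge c\sigma^d$ on $B_{1/\sigma}$. Therefore $\pi'(B_{c_1\sigma})\ge(2\pi)^{-d}\int\widehat\chi\,\widehat{\pi'}\ge c$. \qed

We now average over the word. The measures $\Pi_t^y:=\E\pi^y_{w(t)}$ form the convolution semigroup generated by $L^y:=\int(K_r^y-I)m(dr)$. For $\eta\in(0,\infty]$ put
$$\Delta_t^{y,\eta}:=\int_{r\le\eta}\int|\delta_z\Pi_t^y|U_r(z)\,dz\,m(dr),$$
$$\Gamma_t^\eta:=\int_{r\le\eta}\E\Gamma_{r,w(t)}\,m(dr),\qquad k_t^\eta:=\int_{r\le\eta}\E k_{r,w(t)}\,m(dr).$$
Lemma \ref{frozen}(b) gives
\begin{equation}\label{Delta}
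\Delta_t^{y,\eta}\le C\Gamma_t^\eta,\qquad\omega\Delta_t^{y,\eta}\le Ck_t^\eta.
\end{equation}
Let $\varrho(t):=t^{-1}(\omega(\sqrt{th})+th)$. This function is integrable on $(0,T]$ by \eqref{dini}.

\begin{lemma}\label{avg}
(a) $\Pi_t^y\le CG_t^A$ and $\Delta_t^{y,\infty}\le Ct^{-1}G_t^A$.

\noindent(b) $\|k_t^\eta\|\le C\varrho(t)$ for all $\eta$.

\noindent(c) If $\eps<\eta<\infty$, then $\|\Gamma_t^\eta\|+\|k_t^\eta\|\le C\zeta(\eta,t)$. Here $\zeta$ is independent of $\eps$ and non-increasing in $t$, and $\zeta(\eta,t)\to0$ as $\eta\downarrow0$.
\end{lemma}
\pf For $w=w(t)$, the words $g$, $g'$ and the rest of $w$ are independent Poisson words. The first two have intensity $\theta tm$.

(a) The first bound follows from Lemmas \ref{frozen}(a) and \ref{thin}. For the second, put $\gamma(\sigma):=\int r^2(r^2+\sigma^2)^{-1}m(dr)$. By \eqref{mecke},
$$\Gamma_t^\infty\le(\theta t)^{-1}\E U_{A(g+g')}+\E[\gamma(\sigma_g)U_{A(g+g')}].$$
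Write $g=g_1+g_2$ with independent Poisson words of intensity $\theta tm/2$. Then $\gamma(\sigma_g)\le\gamma(\sigma_{g_1})\wedge\gamma(\sigma_{g_2})$, and $\E\gamma(\sigma_{g_i})\le2/(\theta t)$ by \eqref{mecke}. By \eqref{split},
$$\gamma(\sigma_g)U_{A(g+g')}\le3^d\big(\gamma(\sigma_{g_2})U_{3Ag_1}+\gamma(\sigma_{g_1})U_{3Ag_2}+\gamma(\sigma_{g_1})U_{3Ag'}\big).$$
In each term the two factors are independent. Take expectations and apply Lemma \ref{thin}.

(b) Applying \eqref{mecke} to $g$ gives $\|k_t^\eta\|\le2(\theta t)^{-1}\E\omega(\sigma_{w(t)})$. The probability that $w(t)$ has a letter larger than $1$ is at most $th$. The sum of the squares of the other letters has mean at most $th$. Now use Jensen's inequality for the concave function $\omega(\sqrt{\,\cdot\,})$.

(c) Let $\sigma_{g,\eta}^2$ be the sum of the squares of the letters of $g$ which do not exceed $\eta$. By the Mecke equation, with $0/0:=0$,
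$$\tfrac12\|\Gamma_t^\eta\|=\int_{r\le\eta}\E\frac{r^2}{r^2+\sigma_g^2}\,m(dr)=\frac1{\theta t}\,\E\frac{\sigma_{g,\eta}^2}{\sigma_g^2}.$$
Define $\zeta(\eta,t)$ by the same expressions with $\mu$ in place of $m$. Adding the points in $(0,\eps]$ can only increase the last ratio, so $\|\Gamma_t^\eta\|\le2\zeta(\eta,t)$. The integral form shows that $\zeta$ is non-increasing in $t$. For the intensity $\theta t\mu$ we have $0<\sigma_g<\infty$ almost surely, so the ratio tends to $0$ with $\eta$. Finally $\|k_t^\eta\|\le\|\omega\|_\infty\|\Gamma_t^\eta\|$. \qed

\section{Levi's construction of heat kernels}

\subsection{Estimates for finite jump intensity}

Let $L_\eps:=\int(K_r-I)\mu_\eps(dr)$ and $P_t^\eps:=e^{tL_\eps}$. The operator $L_\eps$ is bounded on the space of bounded Borel functions. It preserves $C_b$ and the space $BUC$ of bounded uniformly continuous functions. The semigroup $P^\eps_t$ is Markov. Put
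$$D_\eps^\eta f(x):=\int_{\eps<r\le\eta}\int|\delta_zf(x)|U_r(z)\,dz\,\mu(dr),\qquad D_\eps:=D_\eps^\infty.$$
Then $|L_\eps f|\le D_\eps f$, $|(L_\eps-L_\eta)f|\le D_\eps^\eta f$ and $|(L_\eps-L^y)f(x)|\le\omega(|x-y|)D_\eps f(x)$.

Because $b$ is even in $z$, the adjoint of $K_r$ is
$$K_r^*f(x)=f(x)+\tfrac12\int\delta_z[b(\cdot,z)f](x)\,U_r(z)\,dz.$$
We use this formula for all bounded Borel $f$, and it defines $L_\eps^*$ and $P_t^{\eps*}$ on such functions. Moving $\delta_z$ onto a finite symmetric measure $\pi$, we obtain
\begin{equation}\label{adj}
|\pi*(K_r^*-K_r^y)f(y)|\le\int(\omega|\delta_z\pi|)*|f|(y)\,U_r(z)\,dz.
\end{equation}

\begin{prop}\label{finite}
Let $f\in C_b(\R^d)$ and $0<t\le T$.

\noindent(a) $|P_t^\eps f|\le CG_t^A*|f|$ and $D_\eps P_t^\eps f\le Ct^{-1}G_t^A*|f|$.

\noindent(b) $|P_t^{\eps*}f(y)-\Pi_t^y*f(y)|\le C\|f\|_\infty\int_0^t\varrho(s)ds$ for all $y$.

\noindent(c) If $\eps<\eta$ and $t\ge t_0>0$, then $D^\eta_\eps P_t^\eps f\le M*|f|$ for a unimodal measure $M$ with $\|M\|\le\varpi(\eta,t_0)$. Here $\varpi$ is independent of $\eps$, $t$ and $f$, and $\varpi(\eta,t_0)\to0$ as $\eta\downarrow0$.
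\end{prop}
\pf Let $f\ge0$ be bounded and Borel, and put $V(t):=P_t^{\eps*}f$. Duhamel's formula for bounded generators reads
$$V(t)=\Pi_t^y*f+\int_0^t\Pi_s^y*(L_\eps^*-L^y)V(t-s)\,ds.$$
Evaluating at the point $y$ and using \eqref{adj}, we get
\begin{equation}\label{duh1}
|V(t,y)-\Pi_t^y*f(y)|\le\int_0^t(\omega\Delta_s^{y,\infty})*V(t-s)(y)\,ds.
\end{equation}
Lemmas \ref{avg}(a) and \ref{series} give $V(t)\le CG_t^A*f$. By duality, the first bound in (a) holds almost everywhere, and then everywhere by continuity. Part (b) follows from \eqref{duh1}, \eqref{Delta} and Lemma \ref{avg}(b).

Now let $f\in C_b$ and $u(t):=P_t^\eps f$. We start from
$$u(t)=\Pi_{t/2}^y*u(t/2)+\int_0^{t/2}\Pi_s^y*(L_\eps-L^y)u(t-s)\,ds$$
and take second differences at the point $y$. This gives
\begin{equation}\label{duh2}
D_\eps^\eta u(t)(y)\le\Delta_{t/2}^{y,\eta}*|u(t/2)|(y)+\int_0^{t/2}(\omega\Delta_s^{y,\eta})*D_\eps u(t-s)(y)\,ds.
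\end{equation}
Take $\eta=\infty$, and note that $t\le2(t-s)$ in the integral. By Lemma \ref{avg}(a) and the bound on $u(t/2)$, the bounded function $V(t):=tD_\eps u(t)$ satisfies the hypothesis of Lemma \ref{series} with $|f|$ in place of $f$. This proves the second bound in (a).

Inserting (a) and \eqref{Delta} into \eqref{duh2} gives (c) with
$$M=C\,\Gamma_{t/2}^\eta*G^A_{t/2}+\frac Ct\int_0^{t/2}k_s^\eta*G^A_{t-s}\,ds.$$
By Lemma \ref{avg}, we may take
$$\varpi(\eta,t_0):=C\zeta(\eta,t_0/2)+\frac C{t_0}\int_0^T\big(\zeta(\eta,s)\wedge\varrho(s)\big)ds.$$
This tends to $0$ by dominated convergence. \qed

\subsection{Construction of the semigroup}

For $f\in C_b^2$ we have $L_\eps f\to\LL^\kappa f$ uniformly, and $\|P_t^\eps f-f\|_\infty\le C_ft$. Let $\eps<\eta$ and $t_0\le t\le T$. Duhamel's formula gives
$$P_t^\eps f-P_t^\eta f=P^\eta_{t-t_0}(P_{t_0}^\eps f-P_{t_0}^\eta f)+\int_{t_0}^tP_{t-s}^\eta(L_\eps-L_\eta)P_s^\eps f\,ds.$$
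So, by Proposition \ref{finite}(c),
$$\sup_{t\le T}\|P_t^\eps f-P_t^\eta f\|_\infty\le2C_ft_0+T\varpi(\eta,t_0)\|f\|_\infty.$$
Let $\eta\downarrow0$ and then $t_0\downarrow0$. It follows that $P_t^\eps f$ converges, uniformly on $[0,T]\times\R^d$, for $f\in C_b^2$, and hence for all $f\in BUC$. The limit $(P_t)$ is a strongly continuous positive contraction semigroup on $BUC$. It satisfies $P_t1=1$ and \eqref{gen}.

From now on, $G_t:=A^{-d}p^\nu(\theta t/2,\cdot/A)$. Letting $\eps\downarrow0$ in Proposition \ref{finite}(a) gives
\begin{equation}\label{lim}
|P_tf|\le CG_t*|f|,\qquad|P_tf-P_{t'}f|\le C\int_{t'}^ts^{-1}G_s*|f|\,ds\quad(t'<t\le T).
\end{equation}
So $P_t$ preserves $C_0$, and $P_tf(x)=\int R_t(x)(z)f(z)dz$ for a probability density $R_t(x)\le CG_t(x-\cdot)$. Moreover, for $1\le p\le\infty$,
\begin{equation}\label{Lp}
\|P_t\|_{L^p\to L^p}\le C,\qquad\|P_t-P_{t'}\|_{L^p\to L^p}\le C(t-t')/t'.
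\end{equation}

\subsection{Construction and smoothness of $p^\kappa(t,x,y)$}

\begin{lemma}\label{rows}
(a) The map $(t,x)\mapsto R_t(x)\in L^1$ is continuous.

\noindent(b) There is a continuous map $(t,y)\mapsto S_t(y)\in L^1$ such that $P_tf=\int S_t(y)f(y)dy$ for $f\in L^1$. For $t\le T$ it satisfies $0\le S_t(y)\le CG_t(\cdot-y)$.
\end{lemma}
\pf (a) The generator of the convolution semigroup $\E U_{w(s)}$, applied to a function $u$, is bounded in absolute value by $D_\eps u$. Take $u=P_t^\eps f$, use Proposition \ref{finite}(a), and let $\eps\downarrow0$. We get
$$\|P_tf-p^\nu(s,\cdot)*P_tf\|_\infty\le Cs\,t^{-1}\|f\|_\infty.$$
Therefore
$$\|R_t(x)-R_t(x')\|_1\le Cs/t+\|p^\nu(s,\cdot+x-x')-p^\nu(s,\cdot)\|_1$$
for every $s>0$. This proves uniform continuity in $x$. Continuity in $t$, uniformly in $x$, follows from \eqref{Lp}.

(b) Call an operator on $L^1$ \emph{regular} if it has the form $f\mapsto\int S(y)f(y)dy$ with $S:\R^d\to L^1$ bounded and continuous. Its norm is then $\sup_y\|S(y)\|_1$, so the regular operators form a norm closed subspace.

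Let $p_y(s,\cdot)$ be the transition density of the L\'evy process with L\'evy density $b(y,\cdot)\nu$. It is the convolution of $p^\nu(4\theta s,\cdot)$ with a probability measure which depends weakly continuously on $y$. Hence $y\mapsto p_y(s,\cdot-y)$ is continuous in $L^1$, and it defines a regular operator $T_s$. Pair Proposition \ref{finite}(b) with a function in $C_c$ and let $\eps\downarrow0$. This gives $\|P_s-T_s\|_{L^1\to L^1}\le C\int_0^s\varrho$. Thus $P_t$ is the norm limit, as $s\downarrow0$, of the regular operators $P_{t-s}T_s$, and so it is regular.

Continuity in $t$ follows from \eqref{Lp}. The bounds follow by applying \eqref{lim} to an approximate identity at $y$. \qed

We now define
\begin{equation}\label{def}
p^\kappa(t,x,y):=\int R_{t/2}(x)(z)\,S_{t/2}(y)(z)\,dz,\qquad(t,x,y)\in\DD.
\end{equation}
By \eqref{uni} and Lemmas \ref{cont} and \ref{rows}, this function is finite and continuous on $\DD$. By Fubini's theorem it is the kernel of $P_t$, that is, $P^\kappa_t=P_t$. Hence $p^\kappa(t,x,\cdot)=R_t(x)$ and $p^\kappa(t,\cdot,y)=S_t(y)$ in $L^1$, and $0\le p^\kappa(t,x,y)\le CG_t(x-y)$ for $t\le T$.

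\begin{lemma}\label{eq}
The function $p^\kappa$ satisfies \eqref{heat} and Theorem \ref{main}(ii).
\end{lemma}
\pf Fix $x\ne y$ and $t_0\le t\le T$. Let $f_n\in C_c$ be a non-negative approximate identity at $y$. Then $P_tf_n\to p^\kappa(t,\cdot,y)$ in $L^1$ and pointwise off $y$. For large $n$, Proposition \ref{finite}(c) and \eqref{uni} give
\begin{equation}\label{tail}
D_\eps^\eta P_t^\eps f_n(x)\le C\varpi(\eta,t_0)|x-y|^{-d}=:\varpi'.
\end{equation}
Let $\eps\downarrow0$ and then $n\to\infty$ in \eqref{tail} and in Proposition \ref{finite}(a). Fatou's lemma gives the estimate in (ii), and also $D_0^\eta p^\kappa(t,\cdot,y)(x)\le\varpi'$. Hence $L_\eta p^\kappa\to\LL^\kappa p^\kappa$ locally uniformly on $\DD$ as $\eta\downarrow0$.

The operator $L_\eta$ has jump kernel $b(x,z)\nu_\eta(z)$, where $\nu_\eta:=\int U_r\,\mu_\eta(dr)$ is bounded and integrable. So $L_\eta p^\kappa$ is continuous on $\DD$ by Lemma \ref{rows}(b). Therefore $\LL^\kappa p^\kappa$ is continuous too.

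Finally, \eqref{tail} implies
$$\Big|P_t^\eps f_n(x)-P_{t_0}^\eps f_n(x)-\int_{t_0}^tL_\eta P_s^\eps f_n(x)\,ds\Big|\le T\varpi'.$$
Let $\eps\downarrow0$, then $n\to\infty$, then $\eta\downarrow0$. This gives \eqref{heat} in integrated form, with a continuous integrand. \qed

\section{Proofs of main results}

\subsection{Uniqueness}

The next argument is the usual maximum principle; compare \cite{CZ1,KSV,GS}.

\begin{prop}\label{uniq}
There is at most one continuous solution $q$ of \eqref{heat} on $\DD$ with the following two properties. First, Theorem \ref{main}(iii) holds for $f\in C_c^\infty$. Second, for all $0<t_0<T$ there is $F\in L^1$ such that
$$|q(t,x,y)|+\sup_{0<\eps\le1}|\LL^{\kappa,\eps}q(t,\cdot,y)(x)|\le F(x-y),\qquad t\in[t_0,T],\ x\neq y.$$
\end{prop}
\pf Let $q$ be the difference of two such solutions. For $f\in C_c^\infty$ put $v(t,x):=\int q(t,x,y)f(y)dy$. Then $v$ is continuous, and $\|v(t)\|_\infty\to0$ as $t\downarrow0$. Also $v(t,x)\to0$ as $|x|\to\infty$, uniformly for $t\in[t_0,T]$. Fubini's theorem and dominated convergence give $\partial_tv=\LL^\kappa v$.

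Suppose that $v(t,x)-\tau t$ has a positive supremum on $(0,T]\times\R^d$ for some $\tau>0$. The supremum is attained, and at a maximum point $\tau\le\partial_tv=\LL^\kappa v\le0$. This is impossible, so $v\le0$. Replacing $f$ by $-f$ gives $v=0$, and hence $q=0$. \qed

\subsection{Proofs of Theorems \ref{main} and \ref{further}}

\noindent{\bf Proof of Theorem \ref{main}.} Existence and (i)--(iii) were proved in Section 4. Lemma \ref{thin}, with $\eps\downarrow0$, shows that $p^\nu(t,x)\le Cp^\nu(t_0,x/A)$ for $t_0\le t\le Nt_0$. So any function satisfying (i)--(iii) belongs to the class of Proposition \ref{uniq}. This proves uniqueness.

Suppose now that every $p^\nu(t,\cdot)$ is bounded. Then $R_t(x)$ and $S_t(y)$ are bounded, locally uniformly in $t$. So \eqref{def} is continuous on all of $(0,\infty)\times\R^d\times\R^d$. Moreover $p^\kappa(t,\cdot,y)=P_{t-s}f$ with $f=p^\kappa(s,\cdot,y)\in C_0$. The proof of Lemma \ref{eq} applies to this $f$ at every $x$, with $\varpi'$ replaced by $\varpi\|f\|_\infty$. It gives \eqref{heat} and the continuity of its right side. The bounds (i) and (ii) extend to $x=y$ by continuity and Fatou's lemma. \qed

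\noindent{\bf Proof of Theorem \ref{further}.} Conservativeness and the Feller property were obtained in Subsection 4.2. The strong Feller property follows from Lemma \ref{rows}(a). The two sides of the Chapman--Kolmogorov equation agree for almost every $y$, and they are continuous on $\{x\ne y\}$ by Lemma \ref{cont}. This proves (1). Part (2) follows from \eqref{gen}, because $\LL^\kappa f\in BUC$.

By \eqref{lim} and (iii), the semigroup is strongly continuous on each of the spaces in (3). By \eqref{Lp}, its generator $\mathcal A$ satisfies $\|\mathcal AP_tf\|\le Ct^{-1}\|f\|$ for $t<T$ and $f$ in its domain. As $\mathcal A$ is closed, this extends to all $f$. That is the standard criterion for analyticity. \qed

\subsection{Lower bound estimate of $p^\kappa(t,x,y)$}

For a word $w$, let $Q_w$ be the average of $K_{r_1}\cdots K_{r_n}$ over all $n!$ orderings of its letters, and let $Q_\emptyset:=I$. Expanding the exponential gives
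\begin{equation}\label{PQ}
P_t^\eps=\E\,Q_{w(t)}.
\end{equation}
Each $Q_w$ is a multiplication operator plus an integral operator, whose kernel we call $q_w(x,y)$. We write $Q_w\ge F$ if $Q_wf\ge F*f$ almost everywhere for all $f\ge0$. It is convenient to generate the random ordering by giving the letters independent uniform times in $(0,1)$.

\begin{lemma}\label{near}
There are $\sigma_0,c_2,c_3\in(0,1)$ such that $Q_w\ge c_2U_{c_3\sigma_w}$ whenever $0<\sigma_w\le\sigma_0$.
\end{lemma}
\pf Write $\sigma=\sigma_w$.

\noindent{\it Step 1.} For a given ordering, let $w_{<j}$ and $w_{>j}$ be the words before and after the letter $r_j$. For the ordering $(r_1,\dots,r_n)$ we have the telescoping identity
$$K_{r_n}^*\cdots K_{r_1}^*f-\pi_w^y*f=\sum_j\pi^y_{w_{>j}}*(K_{r_j}^*-K_{r_j}^y)K^*_{r_{j-1}}\cdots K_{r_1}^*f.$$
Evaluate it at $y$, apply \eqref{adj} and Lemma \ref{frozen}(b), and average over orderings. For bounded Borel $f\ge0$ we get
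\begin{equation}\label{tel}
|Q_w^*f(y)-\pi_w^y*f(y)|\le\mathcal R_wf(y),\qquad\mathcal R_wf:=C\,\E\sum_jk_{r_j,w_{>j}}*Q^*_{w_{<j}}f.
\end{equation}
If $r_j$ has time $1-s$, then $w_{>j}$ is a thinning of $w\setminus r_j$ with probability $s$. Let $v:=w^s$ and $g:=v^\theta$. The letter $r_j$ belongs to $g$ with probability $\theta s$, and conditioning on this event gives
\begin{align*}
\E\sum_j\|k_{r_j,w_{>j}}\|&=2\int_0^1\E\Big[\omega(\sigma_v)\sum_{r_j\in g}\frac{r_j^2}{\sigma_g^2}\Big]\frac{ds}{\theta s}\\
&\le\frac2\theta\int_0^1\omega(\sqrt s\,\sigma)\frac{ds}s=\frac4\theta\int_0^\sigma\frac{\omega(r)}r\,dr.
\end{align*}
The inequality is Jensen's. Given $\tau\in(0,1/2]$, choose $\sigma_0$ so small that the constant $C$ of \eqref{tel} times this bound is at most $\tau$.

Induction on the length of $w$ in \eqref{tel} gives $Q_w^*1\le2$. Each $Q_v^*$ is a contraction on $L^1$, because $Q_v$ is Markov. So $\mathcal R_w$ has norm at most $2\tau$ on both $L^1$ and $L^\infty$. By \eqref{tel} and Lemma \ref{frozen}(c), the deficit
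$$E_w(x,y):=\big(c_0U_{c_1\sigma}(x-y)-q_w(x,y)\big)^+$$
is dominated by the kernel of $\mathcal R_w$. Hence, for almost every $x$ and $y$ respectively,
\begin{equation}\label{def2}
\int E_w(x,y)dy\le2\tau,\qquad\int E_w(x,y)dx\le2\tau.
\end{equation}
The same holds for every non-empty subword of $w$. We fix $\tau:=6^{-d}c_0/16$.

\noindent{\it Step 2: some $r_j\ge\sigma/2$.} We have $Q_w=\E[Q_{w_{<j}}K_{r_j}Q_{w_{>j}}]$ and $K_{r_j}\ge4\theta U_{r_j}$. Let $v$ be either of the two outer words. By \eqref{def2}, $Q_v$ dominates a kernel supported on $\{|x-y|<\sigma/8\}$ whose row and column integrals are at least $c_0/2$. (If $v=\emptyset$, the identity plays this role.) Therefore $q_w(x,y)\ge\theta c_0^2/|B_\sigma|$ for $|x-y|\le\sigma/4$.

\noindent{\it Step 3: all $r_j<\sigma/2$.} Splitting at time $1/2$ gives $Q_w=\E[Q_vQ_{v'}]$, with $v=w^{1/2}$ and $v'=w\setminus v$. The variable $\sigma_v^2$ has mean $\sigma^2/2$ and variance at most $\sigma^4/16$. So, with probability at least $5/9$, both $\sigma_v$ and $\sigma_{v'}$ exceed $\sigma/3$. We work on this event.

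Let $|x-y|\le c_1\sigma/6$, and put $B:=x+B_{c_1\sigma/6}$ and $a:=c_0/(2|B_{c_1\sigma}|)$. For $z\in B$, both $c_0U_{c_1\sigma_v}(x-z)$ and $c_0U_{c_1\sigma_{v'}}(z-y)$ are at least $2a$. By \eqref{def2}, the set of $z\in B$ at which $q_v(x,z)<a$ or $q_{v'}(z,y)<a$ has measure at most $4\tau/a=|B|/2$. Hence $q_w(x,y)\ge\frac59a^2|B|/2\ge c\sigma^{-d}$.

Steps 2 and 3 prove the lemma with $c_3=c_1/6$. \qed

\begin{lemma}\label{all}
There is a constant $\tau>0$ such that $Q_w\ge c\,e^{-CN_w}U_{\tau w}$ for every word $w$.
\end{lemma}
\pf We may assume $w\ne\emptyset$. Write $\sigma=\sigma_w$, and let $\lambda\ge\lambda_0:=1/\sigma_0$. Cut each ordering of $w$ into pieces as follows. Take the longest initial segment $v$, possibly empty, with $\sigma_v\le1/\lambda$. Take the next letter as a piece by itself. Repeat with what remains.

The rule does not depend on the order inside the segments. So, given which letters make up each piece, these orders are independent and uniform. A segment together with the letter after it contributes at least $1$ to $N_{\lambda w}$. Hence there are $k\le2N_{\lambda w}+1$ non-empty pieces $v_1,\dots,v_k$. Their sizes $s_l:=\sigma_{v_l}$ satisfy $s_l\ge\Psi_{v_l}(\lambda)/\lambda$, so
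$$\sum s_l^2=\sigma^2,\qquad\sum s_l\ge\Psi_w(\lambda)/\lambda.$$
After decreasing $c_2$, every piece satisfies $Q_{v_l}\ge c_2U_{c_3s_l}$. For segments this is Lemma \ref{near}, and for single letters it follows from $K_r\ge4\theta U_r$. Thus $Q_w\ge\E[c_2^kU_{(c_3s_1,\dots,c_3s_k)}]$.

If $|x|\le\frac{c_3}2\sum s_l$, write $x=\sum x_l$ with $|x_l|\le c_3s_l/2$. Since $U_{c_3s_l}\ge2^{-d}U_{c_3s_l/2}(\cdot-x_l)$, we get $U_{(c_3s_1,\dots,c_3s_k)}(x)\ge c\,2^{-dk}\sigma^{-d}$. With $c_4:=c_3/2$, this proves
\begin{equation}\label{chain}
q_w(x,y)\ge c\,\sigma^{-d}e^{-CN_{\lambda w}}\qquad\text{if }|x-y|\le c_4\Psi_w(\lambda)/\lambda.
\end{equation}
The function $\Psi_w(\lambda)/\lambda$ is continuous and non-decreasing, and it equals $\sum r_i$ for large $\lambda$. By using rational $\lambda$, we see that \eqref{chain} holds for all $\lambda\ge\lambda_0$ outside a single null set.

Let $\tau\le c_4$. Lemma \ref{H}(a) gives, for every $\lambda\ge0$,
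\begin{equation}\label{Uup}
U_{\tau w}(x-y)\le C\tau^{-d}\sigma^{-d}\exp\big(-\lambda|x-y|/\tau+2\Psi_w(\lambda)\big).
\end{equation}
There are three cases. If $|x-y|\ge c_4\sum r_i$, then $U_{\tau w}(x-y)=0$. If $|x-y|\le c_4\Psi_w(\lambda_0)/\lambda_0$, use \eqref{chain} with $N_{\lambda_0w}\le\lambda_0^2N_w$, and \eqref{Uup} with $\lambda=0$. Otherwise there is $\lambda>\lambda_0$ with $\lambda|x-y|=c_4\Psi_w(\lambda)$. Since $N_{\lambda w}\le\Psi_w(\lambda)$, the exponent in \eqref{chain} is then at least $-C\Psi_w(\lambda)$. The exponent in \eqref{Uup} is $-(c_4/\tau-2)\Psi_w(\lambda)$. So it suffices to choose $\tau$ with $c_4/\tau-2\ge C$. \qed

\noindent{\bf Proof of Theorem \ref{lower}.} By \eqref{PQ} and Lemma \ref{all}, for $t\le T$,
$$P_t^\eps\ge c\,\E[e^{-CN_{w(t)}}U_{\tau w(t)}]\ge c\,e^{-CTh}\,\E U_{\tau w'},$$
where $w'$ is Poisson with intensity $te^{-C(r^2\wedge1)}\mu_\eps(dr)$. Lemma \ref{thin}, after a dilation, gives $\E U_{\tau w'}\ge c\,\E U_{(\tau/A)w(t)}$. Test against non-negative $f\in C_c$ and let $\eps\downarrow0$. We obtain $p^\kappa(t,x,y)\ge c\,p^\nu(t,A(x-y)/\tau)$, first almost everywhere and then on $\DD$ by continuity. Undoing the normalization of $\nu$ from Section 2 completes the proof. \qed

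\subsection{Necessity of the Dini condition}

\noindent{\bf Proof of Theorem \ref{sharp}.} In this proof the constants may depend on all the data, but not on $\rho$. Let $\tau\in(0,1/4)$ be a small number to be chosen. Put $\psi(s):=(1-s/\tau)^+$ and $a(x):=\omega(|x|)(1-|x|)^+$, and define
$$\chi(x,z):=\psi\Big(\frac{|x+z|}{|x|}\Big)+\psi\Big(\frac{|x-z|}{|x|}\Big),\qquad\kappa(x,z):=1+c_*a(x)\chi(x,z),$$
with $\kappa(0,z):=1$.

We first check \eqref{kappa}. We have $|a(x)-a(x')|\le2\omega(|x-x'|)$ and $|\nabla_x\chi|\le C/|x|$. If $|x-x'|\ge|x|/2$, then $a(x)$ and $a(x')$ are both at most $3\omega(|x-x'|)$. Otherwise, by concavity,
$$a(x)|\chi(x,z)-\chi(x',z)|\le C\omega(|x|)\frac{|x-x'|}{|x|}\le C\omega(|x-x'|).$$
So \eqref{kappa} holds if $c_*>0$ is small.

For $\rho\in(0,\tau/2)$, let $f_\rho$ be the multiple of the Riesz potential $|\cdot|^{\alpha-d}*\beta_\rho$ for which $\frac12\int\delta_zf_\rho\,J(z)dz=-\beta_\rho$. Then $f_\rho=\rho^{\alpha-d}f_1(\cdot/\rho)\in C_b^2$ and $f_\rho(x)\asymp(\rho+|x|)^{\alpha-d}$. Moreover
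$$\LL^\kappa f_\rho=-\beta_\rho+c_*aI_\rho,\qquad I_\rho(y):=\tfrac12\int\delta_zf_\rho(y)\chi(y,z)J(z)dz,$$
and $|I_\rho|\le C\rho^{-d}$ by scaling.

Let $|y|\ge\rho/\tau$ and $\chi(y,z)>0$. Then one of the points $y\pm z$ lies in $B_{\tau|y|}$. If $\tau$ is small, the value of $f_\rho$ at that point is at least $3f_\rho(y)$. Hence $\delta_zf_\rho(y)\ge c|y|^{\alpha-d}$. Since $\int\chi(y,z)J(z)dz\ge c|y|^{-\alpha}$, we get $I_\rho(y)\ge c|y|^{-d}$ for $|y|\ge\rho/\tau$.

Suppose that a kernel $p$ satisfies \eqref{gen} and both bounds. Recall that $p^\nu(t,x)\asymp t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$. Fix $x_0$ with $|x_0|=2$. Then $\mathcal G(y):=\int_0^1p(s,x_0,y)ds$ lies between two positive constants on $B_1$. Also $\int p(1,x_0,y)f_\rho(y)dy$ is bounded uniformly in $\rho$. As $\LL^\kappa f_\rho$ vanishes outside $B_1$, \eqref{gen} gives
$$C\ge\int_{B_1}\mathcal G(y)\LL^\kappa f_\rho(y)\,dy\ge c\int_{\rho/\tau}^{1/2}\frac{\omega(r)}r\,dr-C.$$
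The right side tends to infinity as $\rho\downarrow0$. This contradiction proves the theorem. \qed

\end{document}
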